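\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{or}}_{23}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\SN}{Z_{\mathrm{SN}}}
\newcommand{\TV}{Z_{\mathrm{TV}}}

\begin{document}

\title{The string-net TQFT from a single state sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartlett defined an action of two-dimensional surgery on the string-net spaces of a spherical fusion category. He proved that it extends to a 3-dimensional TQFT, and that this TQFT is the Turaev-Viro model. We give a short proof of both results. One state sum carries string-nets on the incoming boundary of a cobordism to string-nets on the outgoing boundary. On the trace of a surgery it is Bartlett's map, and on a triangulated cobordism it is the Turaev-Viro sum. Its invariance comes from slicing convex cells by hyperplanes. The proof needs no Cerf theory, no presentation of a bordism category and no Pachner moves, and none of the surgery relations has to be checked on string-nets.
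\end{abstract}

\section{Introduction}

An oriented topological quantum field theory (TQFT) in dimension three represents closed surfaces by vector spaces and cobordisms by linear maps. Formally \cite{atiyah}, it is a symmetric monoidal functor
\[
 Z : \Bord \longrightarrow \Vect .
\]
Every spherical fusion category $C$ produces such a functor $\TV$ through the Turaev-Viro state sum \cite{tv,bw}, whose vector spaces are defined using triangulations. It also produces a vector space which needs no auxiliary choice: the \emph{string-net space} $\SN(\Sigma)$, spanned by $C$-labelled graphs in the surface $\Sigma$ modulo local relations \cite{lw,kirillov}.

Bartlett \cite{bartlett} described how cobordisms act on string-nets. He assigned a linear map $\SN(e)$ to each generator $e$ in Juh\'asz's surgery presentation of $\Bord$ \cite{juhasz}, and obtained the following two results.

\begin{theorem}\label{thm1}
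For any spherical fusion category $C$, the maps $\SN(e)$ of Definition \ref{maps} are well defined and satisfy Juh\'asz's relations $\mathcal R$. They extend to a unique TQFT $\SN$.
\end{theorem}

\begin{theorem}\label{thm2}
The TQFTs $\SN$ and $\TV$ built from $C$ are naturally isomorphic.
\end{theorem}

The original proof of Theorem \ref{thm1} shows that each map is well defined, verifies the relations one by one, and then invokes the completeness of Juh\'asz's presentation, which rests on Cerf theory. Theorem \ref{thm2} is deduced from Goosen's work on once-extended TQFTs \cite{goosen}, which depends on a presentation of the bordism bicategory \cite{bdsv}. The non-semisimple generalizations \cite{cgpv,cghp} also go through Juh\'asz's theorem. Walker's construction \cite{walker} uses instead the theorem that handle decompositions are related by slides and cancellations.

In this paper we define the map of an arbitrary cobordism first, by the single formula \eqref{sum}, and read off both theorems from it. The formula has one ingredient for each dimension of cell, and these four ingredients are the four surgery maps:
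\begin{center}
\begin{tabular}{lll}
cell & contribution to the sum & surgery \\ \hline
vertex & a factor $D^{-2}$ & birth of a sphere\\
edge & a simple object, weighted by its dimension & adding a tube\\
face & a pair of dual bases & cutting a tube\\
3-cell & evaluation of a graph on a sphere & death of a sphere
\end{tabular}
\end{center}
The formula respects gluing term by term. To show that it is independent of the cell decomposition, we need only see what happens when one cell is cut in two. The surgery relations then hold because they hold between cobordisms. Theorem \ref{thm2} follows because the formula, applied to the dual graph of a triangulation, is the Turaev-Viro sum.

Apart from the graphical calculus, we use only textbook facts about triangulations, planar graphs and handles, stated where they are needed. In particular we assume neither the topological invariance of the Turaev-Viro sum nor Kirillov's isomorphism $\SN(\Sigma)\cong\TV(\Sigma)$ \cite{kirillov}.

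The ingredients have a history. The dictionary between handles and state sum weights is due to Roberts \cite{roberts} and Walker \cite{walker}, and state sums with a graph on the boundary appear in \cite{tvi,walker}. Lemma \ref{invariance} adapts the three moves of Balsam and Kirillov \cite{bk}, and the computation in Lemma \ref{cylinder} is close to Kirillov's treatment of the vertex projectors \cite{kirillov}. Lemma \ref{bisect} is a case of a theorem of Kirillov \cite{plcw}, who derives it from Alexander's theorem; we use the classical hyperplane argument, for which see Siebenmann \cite{siebenmann}. Our contribution is to let the state sum take string-nets as both input and output, and to base the whole proof on it.

Section \ref{sec:nets} recalls string-nets. Section \ref{sec:top} recalls the surgery maps and proves the lemma we need on cell decompositions. Section \ref{sec:tqft} introduces the state sum and proves the two theorems.

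\section{String-nets}\label{sec:nets}

Fix a spherical fusion category $C$ over $\mathbb C$. Let $X_i$ run over its simple objects up to isomorphism, with dimensions $d_i=d_{i^*}$, and put $D^2=\sum_i d_i^2$. The numbers $d_i$ and $D^2$ are nonzero \cite{eno}. We write $H(V)=\Hom(1,V)$.

\subsection{The string-net space}

We use the standard graphical calculus of $C$; see \cite{tvi,kirillov}. A \emph{labelled graph} in an oriented surface is a finite embedded graph, made of \emph{strands} and \emph{nodes}. (The words edge and vertex are kept for cell decompositions.) An oriented strand carries an object, which is dualized when the orientation is reversed. A node carries a vector in $H(V_1\otimes\dots\otimes V_n)$, where the $V_j$ label its outgoing strands, counterclockwise from a chosen first one. We call $V_1\otimes\dots\otimes V_n$ the \emph{type} of the node. The part of a graph inside a disk has a \emph{value} in $H(V)$, where $V$ is the product of the labels leaving the disk.

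\begin{definition}
The space $\SN(\Sigma)$ of a closed oriented surface $\Sigma$ is spanned by the labelled graphs in $\Sigma$. We impose $\sum_j a_jG_j=0$ whenever the $G_j$ agree outside a disk and the same combination of their values in that disk vanishes. The class of $G$ is written $\langle G\rangle$.
\end{definition}

Isotopic graphs have the same class, diffeomorphisms act by push-forward, and disjoint unions of surfaces give tensor products. Since $C$ is spherical, evaluating graphs gives an isomorphism $\ev:\SN(S^2)\to\mathbb C$. A sphere made of two disks with values $u\in H(V)$ and $w\in H(V^*)$ evaluates to a number $(u,w)$. This pairing is nondegenerate, symmetric, and invariant under cyclic rotation of tensor factors.

A \emph{Kirby loop} along a simple closed curve is the sum over $i$ of $d_i$ times that curve labelled by $X_i$. If the curve bounds an empty disk, this is the scalar $D^2$.

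\subsection{Dual pairs}

A \emph{dual pair of type $V$} consists of two nodes labelled by dual bases $e_\alpha\in H(V)$ and $e^\alpha\in H(V^*)$, summed over $\alpha$. It does not depend on the basis, the order of the two nodes, or the choice of first strand. We record the usual consequences of semisimplicity.

\begin{lemma}\label{semisimple}
The following replacements do not change a string-net.
\begin{enumerate}
\item[(a)] A dual pair of type $X_i\otimes X_j^*$ vanishes if $i\neq j$. If $i=j$, both nodes may be erased at the cost of a factor $d_i^{-1}$.
\item[(b)] Parallel strands may be fused: they end at a node, continue as one strand $X_i$, and restart at a second node. The two nodes form a dual pair, and we sum over $i$ with weight $d_i$.
\item[(c)] A dual pair of type $V\otimes W$ may be split into dual pairs of types $V\otimes X_i^*$ and $X_i\otimes W$. Each old node becomes two nodes joined by a strand $X_i$, and we sum over $i$ with weight $d_i$.
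\end{enumerate}
\end{lemma}

\begin{proof}
Identify $H(V\otimes U^*)$ with $\Hom(U,V)$, so that the pairing is the trace of the composite. Then (a) follows from Schur's lemma and $\tr(\id_{X_i})=d_i$. For the same reason, dual bases $p_{i\alpha}:X_i\to V$ and $q_{i\alpha}:V\to X_i$ satisfy
\[
 q_{j\beta}\,p_{i\alpha}=\delta_{ij}\,\delta_{\alpha\beta}\,d_i^{-1}\id_{X_i}.
\]
So the $p_{i\alpha}$ and $d_iq_{i\alpha}$ are the inclusions and projections of a decomposition of $V$ into simple objects, and $\id_V=\sum d_i\,p_{i\alpha}q_{i\alpha}$. This is (b). Now take dual bases $r_{i\beta}:W^*\to X_i$ and $s_{i\beta}:X_i\to W^*$. The $p_{i\alpha}r_{i\beta}$ form a basis of $\Hom(W^*,V)$, and by the displayed formula its dual basis is $d_i\,s_{i\beta}q_{i\alpha}$. This is (c).
\end{proof}

\section{Surgeries and bisections}\label{sec:top}

\subsection{The surgery maps}

Write $B^n$ for the closed $n$-ball, and let $k\in\{-1,0,1,2\}$. A \emph{framed $k$-sphere} $S$ in $\Sigma$ is an embedded copy of $S^k\times B^{2-k}$, where $S^{-1}=\emptyset$. Replacing it by $B^{k+1}\times S^{1-k}$ gives the surgered surface $\Sigma(S)$. The \emph{trace} $M_S:\Sigma\to\Sigma(S)$ is a cylinder with the handle $B^{k+1}\times B^{2-k}$ attached.

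Juh\'asz's generators are a symbol $e_S$ for each framed sphere, standing for $M_S$, and a symbol $e_\phi$ for each orientation-preserving diffeomorphism, standing for its mapping cylinder $M_\phi$. Bartlett represents them as follows.

\begin{definition}[\cite{bartlett}]\label{maps}
The map $\SN(e_\phi)$ is push-forward along $\phi$. For a framed $k$-sphere $S$, the map $\SN(e_S)$ acts on a graph $G$ by these rules.
\begin{itemize}
\item $k=-1$. Leave the new sphere empty and multiply by $D^{-2}$.
\item $k=0$. Move $G$ off the two disks, and add a Kirby loop along the belt circle $0\times S^1$ of the new tube.
\item $k=1$. Arrange that $G$ crosses the annulus $S^1\times B^1$ in parallel strands. Remove the annulus, and let the cut strands end on a dual pair, with one node in each new disk.
\item $k=2$. Delete the sphere and multiply by the evaluation of $G$ on it.
\end{itemize}
\end{definition}

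The relations $\mathcal R$ \cite[Definition 1.4]{juhasz} say that $e_\phi$ depends only on the isotopy class of $\phi$ (R1) and respects composition (R2); that surgery is natural under diffeomorphisms (R3); that disjoint surgeries commute (R4); that two successive surgeries cancel when the attaching sphere of the second meets the belt sphere of the first transversely in one point (R5); and that $e_S$ is unchanged when both factors of $S^k\times B^{2-k}$ are reflected (R6).

\begin{remark}\label{sound}
All we use about $\mathcal R$ is that the two sides of each relation describe the same morphism of $\Bord$. For R5 this is the cancellation of handles \cite[\S5]{milnor}, and for the others it is immediate from the construction of $M_\phi$ and $M_S$. The deep part of Juh\'asz's theorem, that these relations imply all others, plays no role below.
\end{remark}

\subsection{Cell decompositions}

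As is usual for state sums, we treat cobordisms as piecewise-linear (PL) manifolds. This is justified by Whitehead's theorem: a smooth triangulation of the boundary extends over the cobordism, and the resulting PL manifold is unique up to PL homeomorphism relative to the boundary \cite[\S10]{munkres}. Graphs, disks and diffeomorphisms of surfaces become PL after an isotopy, which has no effect on string-nets.

A \emph{cell decomposition} of a compact manifold is a finite family of PL embedded closed balls, whose interiors partition the manifold, such that the boundary of each cell is a union of cells. A \emph{bisection} cuts one $p$-cell into two halves along a new $(p-1)$-cell, whose boundary is a union of existing cells.

\begin{lemma}\label{bisect}
Any two cell decompositions of a compact 3-manifold $M$ are joined by a finite chain of bisections and their inverses.
\end{lemma}

\begin{proof}
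We first turn a given decomposition into a triangulation. Regard each cell as the cone on its boundary and subdivide it radially, working upwards in dimension. For an edge this is a bisection. For a face, cut along the union of two radii, bisect this new edge at the centre, and then cut along the other radii. For a 3-cell, the boundary is by now a triangulated sphere. Its 1-skeleton is 2-connected, so it is built from a cycle by successively adding paths which meet the earlier part exactly in their two endpoints \cite[\S3.1]{diestel}. Each path divides one complementary disk in two. We can therefore cut along the cone on the cycle and then along the cones on the paths, subdividing each new face radially as it appears.

Now let $K$ and $K'$ be triangulations. They have a common subdivision, so we may assume that $K$ is a simplicial complex in $\mathbb R^N$ and that $K'$ is a linear subdivision of it. Choose finitely many hyperplanes such that every simplex of $K$ or $K'$ is an intersection of closed half-spaces bounded by them. Slicing a complex of convex cells by one hyperplane is a sequence of bisections: cut the edges it crosses, then the faces, then the 3-cells. Slicing either $K$ or $K'$ by all the hyperplanes gives the same result, namely the cells of the hyperplane arrangement which lie in $M$.
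\end{proof}

\section{The string-net TQFT}\label{sec:tqft}

\subsection{The state sum}

Let $M:\Sigma\to\Sigma'$ be a cobordism, so that $\partial M=\overline\Sigma\sqcup\Sigma'$, and let $K$ be a cell decomposition of $M$. Call a cell \emph{free} if it is not contained in $\Sigma$. Form the closed oriented surface
\[
 F=\Sigma'\sqcup\bigsqcup_{\text{3-cells }c}\overline{\partial c}\,.
\]
A face in $\Sigma$ occurs once in $F$, with the orientation of $\Sigma$. A free face occurs twice, with opposite orientations.

Let $G$ be a labelled graph in $\Sigma$ which is \emph{transverse} to $K$: it avoids the vertices, and it meets the edges only in finitely many points where a strand crosses. We will extend $G$ to a graph on $F$.

Orient all the edges. A \emph{mark} is an interior point of an edge together with an object of $C$. Mark an edge in $\Sigma$ wherever $G$ crosses it, using the label of the strand when directed from right to left. A \emph{labelling} $\ell$ gives each free edge $e$ a single mark $X_{\ell(e)}$. We put $d_\ell=\prod_e d_{\ell(e)}$.

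\begin{definition}\label{statesum}
For a labelling $\ell$, draw $\Gamma_\ell$ on $F$ as follows.
\begin{itemize}
\item In each face in $\Sigma$, draw $G$.
\item In each copy of a free face, draw one node and join it to every mark on the boundary. Each strand carries the object of its mark, and is directed so as to cross the edge from right to left.
\item The nodes in the two copies of a free face have dual types, since the orientations are opposite. Make them a dual pair.
\end{itemize}
The strands match up along the edges. Evaluating on all the spheres $\overline{\partial c}$ leaves a string-net $\ev(\Gamma_\ell)$ on $\Sigma'$. With $v$ the number of free vertices, set
\begin{equation}\label{sum}
 Z_K(G)=D^{-2v}\sum_\ell d_\ell\,\ev(\Gamma_\ell)\ \in\ \SN(\Sigma').
\end{equation}
\end{definition}

Reversing an edge dualizes its marks. Since $d_i=d_{i^*}$, the orientations of the edges do not affect \eqref{sum}.

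\begin{lemma}\label{invariance}
If $K'$ is a bisection of $K$ and $G$ is transverse to both, then $Z_{K'}(G)=Z_K(G)$.
\end{lemma}

\begin{proof}
Bisecting a cell in $\Sigma$ changes nothing in \eqref{sum}. There are three kinds of free cell to consider.

\underline{A 3-cell.} The boundary of the new face divides the old sphere into two disks, with values $u$ and $w$. The factor $(u,w)$ is replaced by $\sum_\alpha(u,e^\alpha)(e_\alpha,w)$, which is equal to it.

\underline{A face.} The new edge is labelled $X_i$ with weight $d_i$, and it splits the dual pair of the face in two. This is Lemma \ref{semisimple}(c).

\underline{An edge $e$.} For any object $V$, let $z(V)$ be the sum \eqref{sum} with the mark on $e$ fixed to be $V$ and the weight of $e$ omitted. Thus $Z_K(G)=\sum_k d_k\,z(X_k)$.

We claim that $z(V)=\sum_a z(V_a)$ when $V\cong\bigoplus_aV_a$. In every face containing $e$, use a basis adapted to this decomposition, so that each term selects one summand $V_a$ per face. These faces form a cycle around $e$, closed up through $\Sigma'$ if $e\subset\Sigma'$. Consecutive faces are joined by a strand labelled $V$, which gives zero unless they select the same summand. This proves the claim.

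After the bisection there is one more free vertex, and each strand across $e$ has become two parallel strands $X_i$ and $X_j$. These merge into one strand $X_i\otimes X_j$. Writing $N_{ij}^k$ for the multiplicity of $X_k$ in $X_i\otimes X_j$, we get
\[
 Z_{K'}(G)=D^{-2}\sum_{i,j,k}d_id_jN_{ij}^k\,z(X_k)=\sum_kd_k\,z(X_k),
\]
because $\sum_jN_{ij}^kd_j=\dim(X_i^*\otimes X_k)=d_id_k$.
\end{proof}

\begin{lemma}\label{functor}
The sum \eqref{sum} is independent of $K$ and defines a linear map
\[
 Z(M):\SN(\Sigma)\to\SN(\Sigma').
\]
These maps respect composition and disjoint union of cobordisms.
\end{lemma}

\begin{proof}
Suppose $G$ is transverse to $K$ and $K'$, and join them by a chain as in Lemma \ref{bisect}. Pushing $G$ slightly to one side makes it transverse to every member of the chain, without changing the pattern in which it crosses $K$ or $K'$. Lemma \ref{invariance} now gives $Z_K(G)=Z_{K'}(G)$.

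Given a relation supported in a disk of $\Sigma$, move $K$ by an isotopy so that the disk lies inside one face. The relation then holds on one of the spheres $\overline{\partial c}$, so \eqref{sum} respects it. Hence $Z(M)$ is well defined, and it depends only on the class of $M$ in $\Bord$.

For a composite $M'\circ M$, choose decompositions $K$ and $K'$ of the two pieces which agree on the middle surface. The free cells of $K\cup K'$ are those of $K$ together with those of $K'$. The graphs which $Z_K$ draws on the middle surface are transverse to $K'$, and they cross its edges exactly at their marks. Applying $Z_{K'}$ to them gives $Z_{K\cup K'}(G)$ term by term. For a disjoint union the sum factors.
\end{proof}

\subsection{Cylinders and traces}

It remains to compute $Z$ on the generators.

\begin{lemma}\label{cylinder}
The map $Z(\Sigma\times I)$ is the identity, and $Z(M_\phi)=\SN(e_\phi)$.
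\end{lemma}

\begin{proof}
Let $T$ be a triangulation of $\Sigma$ transverse to $G$, and let $K=T\times I$. We rewrite $\langle G\rangle$ in three steps, which together account for all the free cells.
\begin{enumerate}
\item Draw a small Kirby loop around each vertex $x$ of $T$, and compensate by a factor $D^{-2}$. The loop accounts for the edge $x\times I$, and the factor for the vertex $x\times 1$.
\item For each edge $e$ of $T$, fuse all the strands crossing $e$, by Lemma \ref{semisimple}(b). The weighted strand accounts for the edge $e\times1$, and the dual pair for the face $e\times I$.
\item The graph in a triangle $t$ now has three outgoing strands (Figure \ref{prism}) and some value $u$. Replace it by one node, using $u=\sum_\alpha(u,e^\alpha)e_\alpha$. The dual bases account for the face $t\times1$. The graph we replaced is the one that Definition \ref{statesum} draws on the bottom and sides of the prism $t\times I$, so $(u,e^\alpha)$ is the evaluation on the boundary of this prism.
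\end{enumerate}
The resulting expression is $Z_K(G)$. A mapping cylinder differs from $\Sigma\times I$ only in that its outgoing end is reparametrized by $\phi$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray,dashed] (90:3)--(210:3)--(330:3)--cycle;
\foreach \a in {30,150,270}{
  \draw[orange,thick] (\a:1.15) .. controls ({\a+60}:1.9) .. ({\a+120}:1.15);
  \draw[red,thick] ({\a-25}:0.45)--(\a:1.15)--({\a+25}:0.45);
  \draw[thick] (\a:1.15)--(\a:1.9);
}
\foreach \a in {30,150,270}{\fill (\a:1.15) circle (2.5pt);}
\draw[red,thick,fill=white] (0,0) circle (0.5);
\node at (0,0) {$G$};
\end{tikzpicture}
\caption{\label{prism}A triangle $t$ after the second step of Lemma \ref{cylinder}. The three nodes belong to the sides of the prism $t\times I$, the arcs between them cross its vertical edges, and the outgoing strands cross its top edges.}
\end{figure}

\begin{lemma}\label{trace}
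Let $S$ be a framed $k$-sphere, and let $G$ be any graph positioned as in Definition \ref{maps}. Then $Z(M_S)\langle G\rangle$ is given by the rule stated there.
\end{lemma}

\begin{proof}
View $M_S$ from its outgoing end. It is $\Sigma(S)\times I$ with the handle $h=B^{k+1}\times B^{2-k}$ glued to $\Sigma(S)\times0$ along $B^{k+1}\times S^{1-k}$. Give each ball $B^n$ one $n$-cell and two cells of every lower dimension, and give $h$ the product decomposition. Extend the cells of $B^{k+1}\times S^{1-k}$ to a decomposition $T$ of $\Sigma(S)$. Take $K=h\cup(T\times I)$, arranged to be transverse to $G$.

In \eqref{sum}, deal first with the free cells of $h$. This leaves a linear combination $G'$ of graphs on $\Sigma(S)\times0$, and the rest of the sum is $Z_{T\times I}(G')$. By Lemma \ref{cylinder} this equals $\langle G'\rangle$. So we need only find $G'$. The free cells of $h$ are the products of $B^{k+1}$ with the cells of $B^{2-k}$.

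\underline{$k=2$.} The only free cell is $h$, which evaluates $G$ on the deleted sphere.

\underline{$k=1$.} There are also two free faces, the new disks. Each carries a dual pair, with one node on $\partial h$ and one on $\Sigma(S)$. The graph on $\partial h$ consists of two nodes joined by the parallel strands of $G$, and it evaluates to $(e_\alpha,e^\beta)=\delta_{\alpha\beta}$. The two nodes left on $\Sigma(S)$ therefore form a dual pair.

\underline{$k=0$.} There are two free faces and two free edges, and each face contains both edges. Orient the edges in parallel. By Lemma \ref{semisimple}(a) they must have the same label $X_i$, and each face contributes $d_i^{-1}$. This leaves a loop on $\partial h$, with value $d_i$, and a loop labelled $X_i$ along the belt circle. The coefficient of the latter is $d_i^2\cdot d_i^{-2}\cdot d_i=d_i$, so it is a Kirby loop.

\underline{$k=-1$.} The free cells are as for $k=0$, with two vertices in addition. The same calculation gives $D^{-4}$ times a Kirby loop on the new sphere, which is $D^{-2}$ times the empty graph.
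\end{proof}

\subsection{Proofs of the theorems}

\begin{theoremone}
For any spherical fusion category $C$, the maps $\SN(e)$ of Definition \ref{maps} are well defined and satisfy Juh\'asz's relations $\mathcal R$. They extend to a unique TQFT $\SN$.
\end{theoremone}

\begin{proof}
By Lemmas \ref{functor} and \ref{cylinder}, $Z$ is a monoidal functor $\Bord\to\Vect$. It is symmetric because the symmetry of $\Bord$ is a mapping cylinder. By Lemmas \ref{cylinder} and \ref{trace}, the rules of Definition \ref{maps} compute $Z(M_\phi)$ and $Z(M_S)$, so they are well defined on string-nets. They satisfy $\mathcal R$ because the cobordisms do (Remark \ref{sound}). The extension $\SN:=Z$ is unique because a Morse function expresses any cobordism as a composite of traces and mapping cylinders.
\end{proof}

For the second theorem we recall the definition of $\TV$ \cite{tv,bw,tvi}. A triangulation $T$ of $\Sigma$ has the state space
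\[
 E(T)=\bigoplus_\lambda\ \bigotimes_{\text{triangles }t}H(V_{t,\lambda}).
\]
Here $\lambda$ labels the edges by simple objects, and $V_{t,\lambda}$ is the product of the three labels around $t$. A pure tensor is a labelling of the dual graph of $T$, so taking its class gives a linear map $\pi_T:E(T)\to\SN(\Sigma)$.

A cobordism with a triangulation $K$, restricting to $T$ and $T'$ at its ends, has the Turaev-Viro map $A_K:E(T)\to E(T')$. This assigns $D^{-2}$ to each free vertex, $d_i$ to each free edge and a $6j$-symbol to each tetrahedron, contracts along faces, and sums over labellings. A $6j$-symbol is the evaluation of the dual graph on the boundary of a tetrahedron. Thus $A_K$ is exactly the formula \eqref{sum}, with the graph on $\Sigma'$ kept as an element of $E(T')$. (Some authors share the boundary weights equally between the two ends. This merely rescales the summands of $E(T)$.)

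Let $P_T$ be the map $A_K$ of a cylinder triangulated by $T$ at both ends. Then $\TV(\Sigma)$ is $E(T)/\ker P_T$, with different choices of $T$ identified by the maps of cylinders, and $\TV(M)$ is induced by $A_K$.

\begin{theoremtwo}
The TQFTs $\SN$ and $\TV$ built from $C$ are naturally isomorphic.
\end{theoremtwo}

\begin{proof}
The description of $A_K$ above says that
\begin{equation}\label{natural}
 \pi_{T'}\circ A_K=Z(M)\circ\pi_T ,
\end{equation}
and $\pi$ takes disjoint unions to tensor products. It therefore suffices to show that $\pi_T$ is surjective with kernel $\ker P_T$.

The identity map $Z(\Sigma\times I)$ can be computed from a decomposition with $T$ at the outgoing end. Its values are then combinations of labelled dual graphs of $T$, so $\pi_T$ is surjective. For the cylinder, \eqref{natural} reads $\pi_TP_T=\pi_T$, so $\ker P_T\subset\ker\pi_T$.

For the other inclusion, regard the same triangulated cylinder as a cobordism $W:\Sigma\sqcup\overline\Sigma\to\emptyset$. Choose a basis in each $H(V_{t,\lambda})$. Let $y_{\lambda\beta}$ be the resulting basis of $E(T)$, and let $y^{\lambda\beta}$ be the graphs on $\overline\Sigma$ labelled by the dual bases. The sums for $P_T$ and $Z(W)$ differ only in that the cells of the second end are not free in $W$. Restoring their contributions gives
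\[
 P_T(x)=D^{-2n}\sum_{\lambda,\beta}d_\lambda\;Z(W)\bigl(\pi_T(x)\otimes\langle y^{\lambda\beta}\rangle\bigr)\;y_{\lambda\beta},
\]
where $n$ is the number of vertices of $T$. Hence $\pi_T(x)=0$ implies $P_T(x)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atiyah} M.~Atiyah. Topological quantum field theories. \emph{Publ. Math. IH\'ES} 68 (1988), 175--186.

\bibitem{bk} B.~Balsam and A.~Kirillov, Jr. Turaev-Viro invariants as an extended TQFT. arXiv:1004.1533.

\bibitem{bw} J.~W. Barrett and B.~W. Westbury. Invariants of piecewise-linear 3-manifolds. \emph{Trans. Amer. Math. Soc.} 348 (1996), 3997--4022.

\bibitem{bartlett} B.~Bartlett. Three-dimensional TQFTs via string-nets and two-dimensional surgery. \emph{Quantum Topol.} 17 (2026), 509--533. Our discussion follows the 2022 preprint, arXiv:2206.13262.

\bibitem{bdsv} B.~Bartlett, C.~L. Douglas, C.~J. Schommer-Pries and J.~Vicary. Modular categories as representations of the 3-dimensional bordism 2-category. arXiv:1509.06811.

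\bibitem{cghp} F.~Costantino, N.~Geer, B.~Ha\"{\i}oun and B.~Patureau-Mirand. Graded spherical skein 2+1-$G$-HQFT and modified Turaev-Viro invariants. arXiv:2603.23440.

\bibitem{cgpv} F.~Costantino, N.~Geer, B.~Patureau-Mirand and A.~Virelizier. Non-compact (2+1)-TQFTs from non-semisimple spherical categories. arXiv:2302.04509.

\bibitem{diestel} R.~Diestel. \emph{Graph Theory}. Graduate Texts in Mathematics 173, Springer.

\bibitem{eno} P.~Etingof, D.~Nikshych and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162 (2005), 581--642.

\bibitem{goosen} G.~Goosen. \emph{Oriented 123-TQFTs via string-nets and state-sums}. PhD thesis, Stellenbosch University, 2018.

\bibitem{juhasz} A.~Juh\'asz. Defining and classifying TQFTs via surgery. \emph{Quantum Topol.} 9 (2018), 229--321.

\bibitem{kirillov} A.~Kirillov, Jr. String-net model of Turaev-Viro invariants. arXiv:1106.6033.

\bibitem{plcw} A.~Kirillov, Jr. On piecewise linear cell decompositions. \emph{Algebr. Geom. Topol.} 12 (2012), 95--108.

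\bibitem{lw} M.~Levin and X.-G. Wen. String-net condensation: a physical mechanism for topological phases. \emph{Phys. Rev. B} 71 (2005), 045110.

\bibitem{milnor} J.~Milnor. \emph{Lectures on the h-Cobordism Theorem}. Princeton University Press, 1965.

\bibitem{munkres} J.~R. Munkres. \emph{Elementary Differential Topology}. Annals of Mathematics Studies 54, Princeton University Press, 1966.

\bibitem{roberts} J.~Roberts. Skein theory and Turaev-Viro invariants. \emph{Topology} 34 (1995), 771--787.

\bibitem{siebenmann} L.~C. Siebenmann. Les bissections expliquent le th\'eor\`eme de Reidemeister-Singer: un retour aux sources. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 1025--1056.

\bibitem{tvi} V.~Turaev and A.~Virelizier. \emph{Monoidal Categories and Topological Field Theory}. Progress in Mathematics 322, Birkh\"auser, 2017.

\bibitem{tv} V.~Turaev and O.~Viro. State sum invariants of 3-manifolds and quantum $6j$-symbols. \emph{Topology} 31 (1992), 865--902.

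\bibitem{walker} K.~Walker. A universal state sum. arXiv:2104.02101.

\end{thebibliography}

\end{document}
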